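\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cc}{\mathtt c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\Nb}{\overline N}
\newcommand{\Fb}{\overline F}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title[Self-similar bounds for renewal processes]
{Self-similar bounds and the log average invariance principle for
renewal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{renewal process, Mittag--Leffler process, almost-sure
invariance principle, log average, Poisson process, scaling flow,
order--two ergodic theorem}

\begin{abstract}
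We give a short proof of the {\em log average almost-sure invariance
principle} of Fisher and Talet, which compares a renewal process whose
gaps are attracted to an $\alpha$--stable law, $0<\alpha<1$, with a
Mittag--Leffler process. The two processes are read off from a single
Poisson process. Both are then eventually trapped between two exactly
self--similar processes, which can be taken as close together as one
wishes. One application of Birkhoff's theorem finishes the proof, and
does so for every power of the error. We also derive the order--two
ergodic theorems for the associated increment flows.
\end{abstract}

\maketitle

\section{Introduction}

Consider i.i.d.~positive gaps $(X_i)_{i\geq0}$ with distribution
function $F$, their sums $S_n=X_0+\dots+X_{n-1}$, and the renewal process
\[
\Nb(t)=\max\{n\geq 0:\ S_n\leq t\}.
\]
We fix $\alpha\in(0,1)$ and an $\alpha$--stable subordinator $Z$, and
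suppose that $F$ is attracted to the law of $Z(1)$: for some {\em
normalizing sequence} $(a_n)$,
\begin{equation}\label{e:clt}
S_n/a_n\stackrel{\text{law}}{\longrightarrow}Z(1).
\end{equation}

For nondecreasing $f$, write $\wh f(x)=\inf\{t\geq0: f(t)>x\}$. The
{\em Mittag--Leffler process} is $\wh Z$. Its paths are continuous, as
those of $Z$ are strictly increasing, and its law is preserved by the
{\em scaling flow}
\[
(\wh\tau_uf)(x)=e^{-\alpha u}f(e^ux).
\]

Feller \cite{Feller49} showed that the number of renewals, suitably
normalized, tends in law to $\wh Z(1)$. Almost sure statements appear
once one takes {\em log averages},
\[
\lim_{T\to\infty}\frac1{\log T}\int_1^T(\,\cdot\,)\frac{\dd t}{t},
\]
as in the work of Chung and Erd\H os \cite{CE} and of Aaronson, Denker
and Fisher \cite{ADF}. Berkes and Dehling \cite{BD} approximated $S_n$
by a stable process outside a set of times of log density zero. Fisher
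and Talet obtained almost-sure invariance principles ({\em asip}) in log
density for the whole path, both of the random walk \cite{FT12} and of
the renewal process \cite{FT11}. In \cite[Theorem 1.1]{FT15} they went
from log density to log average. That theorem is the case $p=1$ of the
following, in which $\|f\|_{[0,t]}=\sup_{0\leq x\leq t}|f(x)|$.

\begin{theo}[Log average asip]\label{t:main}
There is an increasing $C^1$ function $a(\cdot)$, regularly varying of
index $1/\alpha$ and with regularly varying derivative, such that
$a_n=a(n)$ satisfies \eqref{e:clt}, and there is a joining of $\Nb$ and
$\wh Z$, with the following property. For $h=a^\alpha$ and every
$p\geq1$,
\begin{equation}\label{main}
\lim_{T\to\infty}\frac1{\log T}\int_1^T
\biggl(\frac{\|h\circ\Nb-\wh Z\|_{[0,t]}}{t^\alpha}\biggr)^{p}\,
\frac{\dd t}{t}=0\qquad a.s.
\end{equation}
A fortiori this holds with $|h(\Nb(t))-\wh Z(t)|$ in place of the norm.
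In dynamical terms, after the substitution $t=e^u$, \eqref{main} reads
\[
\lim_{T\to\infty}\frac1T\int_0^T
\|\wh\tau_u(h\circ\Nb)-\wh\tau_u\wh Z\|_{[0,1]}^p\dd u=0\qquad a.s.
\]
\end{theo}

The proof in \cite{FT15}, the only earlier one we know of, starts from
the {\em asip} in log density of \cite{FT11} and shows that the
exceptional times do not affect the average. This second step uses a
theorem on convergence of moments \cite{dAG}, a bound on the negative
moments of $S_n/a_n$, a covariance inequality, and a variance estimate
along a subsequence in the manner of \cite{IL}.

None of these is used here; in particular the {\em asip} in log density
becomes a consequence of the theorem. We build $\Nb$ and $\wh Z$ from one
Poisson process, in such a way that the error $|h\circ\Nb-\wh Z|$ is,
from some time on, bounded by an {\em exactly self--similar} process of
arbitrarily small mean. Birkhoff's theorem applies directly to this
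bound. Beyond that theorem we need only textbook facts on regular
variation and Poisson processes.

Several ingredients are borrowed. Producing jumps by applying an inverse
tail function to Poisson points goes back to \cite{FK,LWZ}; see
\cite{GKM,Autran} for recent couplings with stable processes of this kind,
and \cite{Pickands} for the embedding of an i.i.d.~sequence in a planar
Poisson process. The use of the ergodic theorem for a scaling flow to
compute log averages comes from \cite{Fisher87,Brosamler,LP}, and is
central to \cite{Major,FT12,FT11,FT15}. Taking tail suprema before
applying the ergodic theorem is the device behind Maker's theorem
\cite{Maker}. What we add is a joining for which these suprema give a
pathwise self--similar bound on the error.

Writing $\wh a=a^{-1}$ and $\cc=\E(\wh Z(1))$, we recover
\cite[Corollary 1.1]{FT15}:

\begin{cor}\label{c:CE}
Almost surely, each of $\wh Z(t)/t^\alpha$, $h(\Nb(t))/t^\alpha$ and
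$\Nb(t)/\wh a(t)$ has log average $\cc$.
\end{cor}

We include also a direct proof of the application to infinite ergodic
theory, \cite[Theorem 1.2]{FT15}. Extend $(S_n)$ and $Z$ to negative
times, with stationary independent increments, and let $\Nb$ and $\wh Z$
be the resulting paths on $\R$. The {\em increment flow}
$\eta_tx=x(t+\cdot)-x(t)$ preserves the infinite measures
$\overline\nu$, $\overline\mu$ on path space given by
\begin{equation}\label{e:measures}
\int G\dd\overline\nu=\E\int_0^{Z(1)}G(\eta_u\wh Z)\dd u,\qquad
\int G\dd\overline\mu=\E\int_0^{S_1}G(\eta_u\Nb)\dd u;
\end{equation}
see \S\ref{s:ordertwo}. Let $\rho$ be one of them. An {\em integrable
cocycle} is a measurable function $\Phi(x,t)$ such that
$\Phi(\cdot,t)\in L^1(\rho)$ for every $t$ and, for a.e.~$x$,
$\Phi(x,s+t)=\Phi(x,s)+\Phi(\eta_sx,t)$ for all $s,t$. Its integral is
$\I(\Phi)=\int\Phi(x,1)\dd\rho(x)$.

\begin{theo}[Order--two ergodic theorems]\label{t:ordertwo}
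Take either $\rho=\overline\nu$ and $b(t)=t^\alpha$, or
$\rho=\overline\mu$ and $b(t)=\wh a(t)$. If $\Phi$ is an integrable
cocycle, then for $\rho$--a.e.~$x$,
\[
\lim_{T\to\infty}\frac1{\log T}\int_1^T\frac{\Phi(x,t)}{b(t)}\,
\frac{\dd t}{t}=\cc\;\I(\Phi).
\]
\end{theo}

The further hypothesis of \cite{FT15}, that $\Phi$ has locally bounded
variation in $t$, is not needed.

\smallskip

The paper is arranged as follows. In \S\ref{s:proof} we define
$a(\cdot)$, prove two preparatory lemmas (\S\ref{ss:two}), construct the
joining and the self--similar bound (\S\ref{ss:key}), and deduce Theorem
\ref{t:main} and its corollary (\S\ref{ss:deduce}). Theorem
\ref{t:ordertwo} is proved in \S\ref{s:ordertwo}.

\section{Proof of Theorem \ref{t:main}, the log average {\em asip}}
\label{s:proof}

Changing $Z(t)$ to $Z(\kappa t)$ divides both $\wh Z$ and $a_n^\alpha$ by
$\kappa$. So we may assume that the L\'evy measure of $Z$ gives mass
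$x^{-\alpha}$ to $(x,\infty)$. The hypothesis on $F$ says that $\Fb=1-F$
is regularly varying of index $-\alpha$, and \eqref{e:clt} then holds
whenever $n\Fb(a_n)\to1$; see \cite[XIII.6]{Feller71}.

We use the following facts from \cite[\S\S1.3, 1.5]{BGT}, where $f\sim g$
means $f/g\to1$ at infinity.
\begin{itemize}
\item A slowly varying function is asymptotic to a positive continuous
function $\ell$ on $[0,\infty)$, and $\int_0^s\ell\sim s\ell(s)$
(Karamata).
\item If $f$ is nondecreasing and regularly varying of index $\gamma>0$,
then $f$ preserves asymptotic equivalence of arguments tending to
infinity, $\wh f$ is regularly varying of index $1/\gamma$, and
$\wh f(f(x))\sim x$.
\item For such $f$ and any $\delta>0$, we have Potter's bound: for all
large $x$ and $y$,
\[
f(y)/f(x)\leq(1+\delta)\max\{(y/x)^{\gamma-\delta},(y/x)^{\gamma+\delta}\}.
\]
\end{itemize}

Choose a positive continuous slowly varying $\ell$ on $[0,\infty)$ with
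\[
m(s)\equiv s\ell(s)\sim1/\Fb(s^{1/\alpha}),
\]
and set
\[
g(s)=\int_0^s\ell(r)\dd r,\qquad h=g^{-1},\qquad a=h^{1/\alpha}.
\]
Then $g\sim m$, so $h$ is increasing, $C^1$ and regularly varying of index
one, and $h'=1/(\ell\circ h)$ is slowly varying. Moreover
$1/\Fb(a(n))\sim g(h(n))=n$. Thus $a(\cdot)$ has all the properties listed
in the theorem.

\subsection{Two preparatory lemmas}\label{ss:two}

Let $Q$ be the generalized inverse of $1/\Fb$. It is nondecreasing,
regularly varying of index $1/\alpha$, and zero on $[0,1)$. For $U$
uniform on $(0,1)$, the variable $Q(1/U)$ has distribution function $F$.
Fix $\delta>0$ with $1/\alpha-\delta>1$ and put, for $s,v>0$,
\[
q_s(v)=s^{-1/\alpha}\,Q(m(s)/v),\qquad
\psi(v)=v^{-1/\alpha+\delta}+v^{-1/\alpha-\delta}.
\]

\begin{lem}\label{l:q}
For each $v>0$, $q_s(v)\to v^{-1/\alpha}$ as $s\to\infty$. There are
constants $C$ and $M_0$ such that $q_s\leq C\psi$ on $(0,\infty)$ for all
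$s\geq M_0$.
\end{lem}

All our randomness comes from a Poisson process $\Pi$ of points
$(s,v)\in(0,\infty)^2$, with intensity $s^{-1}\dd s\dd v$. The law of
$\Pi$ is invariant under the maps $\theta_u(s,v)=(e^{-\alpha u}s,v)$. For
nonincreasing $\varphi:(0,\infty)\to[0,\infty)$, define
\[
Z_\varphi(t)=\sum_{(s,v)\in\Pi,\ s\leq t}s^{1/\alpha}\varphi(v).
\]

\begin{lem}\label{l:Z}
$(i)$ Almost surely, $Z_\psi(t)<\infty$ for all $t$.

\noindent
$(ii)$ Replacing $\Pi$ by $\theta_u\Pi$ replaces each $\wh Z_\varphi$ by
$\wh\tau_u\wh Z_\varphi$.

\noindent
$(iii)$ If $p\geq1$ and $\varphi(p+1)>0$, then
$\E(\wh Z_\varphi(1)^p)<\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:q}]
We have $Q(m(s))\sim s^{1/\alpha}$, so the limit is just the regular
variation of $Q$. By Potter's bound, there are $C'$ and $y_0>1$ such that
\[
Q(y)\leq C'Q(x)\,\psi(x/y)\qquad\text{for }x,y\geq y_0.
\]
With a larger $C'$ this holds for $x\geq y_0$ and all $y>0$, because
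$Q(y)\leq Q(y_0y)$ for $y\geq1$ and $Q(y)=0$ for $y<1$. Now take $x=m(s)$
and $y=m(s)/v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:Z}]
$(i)$ By Campbell's theorem \cite[\S3.2]{Kingman}, the sum of a function
$f\geq0$ over a Poisson process is a.s.~finite if $\min(1,f)$ is
integrable for the intensity. For any $\beta>1$, and so for
$\beta=1/\alpha\pm\delta$,
\[
\int_0^t\!\int_0^\infty\min(1,s^{1/\alpha}v^{-\beta})\dd v\,\frac{\dd s}{s}
=\frac{\beta}{\beta-1}\int_0^ts^{1/(\alpha\beta)}\,\frac{\dd s}{s}<\infty.
\]

$(ii)$ The path $Z_\varphi$ becomes
$t\mapsto e^{-u}Z_\varphi(e^{\alpha u}t)$, whose generalized inverse is
$x\mapsto e^{-\alpha u}\wh Z_\varphi(e^ux)$.

$(iii)$ Define $r$ by $r^{1/\alpha}\varphi(p+1)=1$, and let $t>r$. A
single point of $\Pi$ in $(r,t]\times(0,p+1]$ forces $Z_\varphi(t)>1$.
This rectangle has mass $(p+1)\log(t/r)$, so
$\Prob(\wh Z_\varphi(1)>t)\leq(r/t)^{p+1}$.
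\end{proof}

\subsection{The joining and the self--similar bound}\label{ss:key}

Set
\[
Z(t)=\sum_{(s,v)\in\Pi,\ s\leq t}s^{1/\alpha}v^{-1/\alpha},\qquad
W(t)=\sum_{(s,v)\in\Pi,\ s\leq t}s^{1/\alpha}q_s(v).
\]
The jumps of $Z$ larger than $x$ come from the points with
$v<sx^{-\alpha}$, so they occur at the constant rate $x^{-\alpha}$. Hence
$Z$ is our stable subordinator.

Only the points with $v\leq m(s)$ contribute to $W$. The map
$(s,v)\mapsto(g(s),v/m(s))$ has Jacobian $1/s$, so it carries these points
to a Poisson process of unit intensity on $(0,\infty)\times(0,1]$. We can
therefore list them as $(s_i,v_i)_{i\geq0}$ with $s_0<s_1<\cdots$. The
$g(s_i)$ are the arrival times of a Poisson process of rate one, and the
$v_i/m(s_i)$ are i.i.d.~uniform. So the successive jumps of $W$,
\[
X_i=Q(m(s_i)/v_i),\qquad i\geq0,
\]
are i.i.d.~with distribution function $F$. We take $\Nb$ to be the renewal
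process with these gaps. This defines the joining.

Since $W(s_n)=S_{n+1}$, we have $\wh W(x)=s_{\Nb(x)}$. By the strong law
of large numbers $g(s_n)\sim n$, whence $s_n\sim h(n)$. Thus, a.s.,
\begin{equation}\label{e:clock}
h(\Nb(x))\sim\wh W(x)\qquad\text{as }x\to\infty.
\end{equation}

\begin{lem}\label{l:key}
Fix $p\geq1$. For all large integers $M$ there are nonnegative c\`adl\`ag
processes $D_M$ such that:

\noindent
$(i)$ the law of $D_M$ is invariant under the scaling flow $\wh\tau_u$;

\noindent
$(ii)$ a.s., $|h(\Nb(x))-\wh Z(x)|\leq D_M(x)$ for all large $x$;

\noindent
$(iii)$ $\E\bigl(\|D_M\|_{[0,1]}^p\bigr)$ is finite, and tends to $0$ as
$M\to\infty$.
\end{lem}

\begin{proof}
For $M\geq M_0$ write $\lambda=1+1/M$, and define nonincreasing functions
of $v$ by
\[
\varphi_M^-=\lambda^{-1}\inf_{s\geq M}q_s,\qquad
\varphi_M^+=\lambda\sup_{s\geq M}q_s.
\]
By Lemma \ref{l:q} both are at most $2C\psi$, and as $M\to\infty$,
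\begin{equation}\label{e:env}
\varphi_M^-(v)\uparrow v^{-1/\alpha},\qquad
\varphi_M^+(v)\downarrow v^{-1/\alpha}.
\end{equation}
Increase $M_0$ so that $\varphi_{M_0}^-(p+1)>0$. Put
$Z_M^\pm=Z_{\varphi_M^\pm}$. Then $Z_M^-\leq Z\leq Z_M^+$, and so
\begin{equation}\label{e:trapZ}
\wh Z_M^+\leq\wh Z\leq\wh Z_M^-.
\end{equation}
All these processes are a.s.~finite, by Lemma \ref{l:Z}. We define
\[
D_M=\lambda\wh Z_M^--\lambda^{-1}\wh Z_M^+.
\]
Part $(i)$ follows from Lemma \ref{l:Z}$(ii)$.

\smallskip

Proof of $(ii)$: Comparing the sums term by term gives, for $t\geq M$,
\[
\lambda\bigl(Z_M^-(t)-Z_M^-(M)\bigr)\leq W(t)-W(M)
\leq\lambda^{-1}Z_M^+(t).
\]
As $\lambda>1$ and $W(t)\to\infty$, there is a random $t_0$ such that
$Z_M^-\leq W\leq Z_M^+$ on $[t_0,\infty)$. If $x\geq Z_M^+(t_0)$, none of
these three paths has exceeded $x$ by time $t_0$, and so
$\wh Z_M^+(x)\leq\wh W(x)\leq\wh Z_M^-(x)$. With \eqref{e:clock} we get
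\[
\lambda^{-1}\wh Z_M^+(x)\leq h(\Nb(x))\leq\lambda\wh Z_M^-(x)
\qquad\text{for all large }x.
\]
By \eqref{e:trapZ}, $\wh Z(x)$ lies in the same interval, whose length is
$D_M(x)$.

\smallskip

Proof of $(iii)$: By \eqref{e:env}, Lemma \ref{l:Z}$(i)$ and dominated
convergence for sums, a.s.~$Z_M^\pm(t)\to Z(t)$ for all $t$. Since $Z$ is
strictly increasing, $Z(t)<x$ for $t<\wh Z(x)$ and $Z(t)>x$ for
$t>\wh Z(x)$. Each such strict inequality passes to $Z_M^\pm(t)$ for large
$M$, so $\wh Z_M^\pm(x)\to\wh Z(x)$ for all $x$. These are monotone
functions with a continuous limit, so the convergence is uniform on
$[0,1]$. Hence $\|D_M\|_{[0,1]}\to0$ a.s. Finally,
$\|D_M\|_{[0,1]}\leq2\wh Z_{M_0}^-(1)$, which is in $L^p$ by Lemma
\ref{l:Z}$(iii)$, and dominated convergence gives $(iii)$.
\end{proof}

\subsection{Deducing \eqref{main} from Lemma \ref{l:key}}
\label{ss:deduce}

Let $\Lambda$ be the upper limit of the averages in \eqref{main}. By
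Lemma \ref{l:key}$(ii)$, there is an a.s.~finite $K_M$ such that
\[
\|h\circ\Nb-\wh Z\|_{[0,t]}^p\leq K_M+\|D_M\|_{[0,t]}^p
\qquad\text{for all }t.
\]
The log average of $K_M/t^{\alpha p}$ is zero. So, putting $t=e^u$,
\[
\Lambda\leq\limsup_{T\to\infty}\frac1T\int_0^T
\|\wh\tau_uD_M\|_{[0,1]}^p\dd u.
\]
By parts $(i)$ and $(iii)$, the integrand is a stationary,
right--continuous, integrable process. Birkhoff's theorem says that its
averages converge a.s., to a limit with the same mean. Therefore
\[
\E(\Lambda)\leq\E\bigl(\|D_M\|_{[0,1]}^p\bigr)\longrightarrow0
\qquad\text{as }M\to\infty.
\]
As $\Lambda$ does not depend on $M$, it vanishes a.s. This proves Theorem
\ref{t:main}. \qed

\begin{proof}[Proof of Corollary \ref{c:CE}]
An event determined by the points of $\Pi$ in a strip $\{1/k<s<k\}$ is
independent of its image under $\theta_u$ for large $u$. Such events form
a generating algebra, so the flow $\theta_u$ is ergodic. By Lemma
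\ref{l:Z} and Birkhoff's theorem, $(\wh Z(t)/t^\alpha)^p$ has log average
$\E(\wh Z(1)^p)<\infty$ a.s. Put $y(t)=h(\Nb(t))/t^\alpha$. Using
\eqref{main} for $p=1$ and $p=2$, we see that $y$ has log average $\cc$
and that $y^2$ has finite upper log average.

Now $\Nb(t)/\wh a(t)=g(t^\alpha y(t))/g(t^\alpha)$, and both arguments of
$g$ tend to infinity. Given $\ep>0$, Potter's bound places this ratio, for
large $t$, between
\[
(1+\ep)^{-1}\min(y^{1-\ep},y^{1+\ep})\quad\text{and}\quad
(1+\ep)\max(y^{1-\ep},y^{1+\ep}).
\]
As $\ep\to0$, these expressions differ from $y$ by $o(1)(1+y^2)$,
uniformly in $y\geq0$. Hence $\Nb(t)/\wh a(t)-y(t)=o(1+y(t)^2)$, which has
log average zero.
\end{proof}

\section{Order--two ergodic theorems: proof of Theorem \ref{t:ordertwo}}
\label{s:ordertwo}

To treat both cases at once, let $(L,R_k)$ stand for $(\wh Z,Z(k))$ or for
$(\Nb,S_k)$, with $k\in\Z$. In either case $k\leq L(t)\leq k+1$ for
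$R_k\leq t<R_{k+1}$. The map $\sigma:L\mapsto\eta_{R_1}L$ is the shift of
an i.i.d.~sequence, namely the increment paths of $Z$ over the intervals
$[k,k+1]$, or the gaps. So it preserves the law of $L$ and is ergodic.

Consider the special flow over $\sigma$ with return time $R_1$. It
preserves the $\sigma$--finite measure $\dd\Prob\dd u$ on
$\{(L,u):0\leq u<R_1\}$. The map $(L,u)\mapsto x=\eta_uL$ carries this flow
to the increment flow, and this measure to the measure $\rho$ of
\eqref{e:measures}, which is therefore invariant. All integrals below can
be computed on the special flow. (In \cite{FT15}, $\overline\nu$ is defined
through a cross--section for the increment flow of $Z$. Kac's formula for
the cocycle $t\mapsto\int_0^{Z(t)}G(\eta_u\wh Z)\dd u$ turns that
definition into \eqref{e:measures}.)

\subsection{Cocycles generated by a function}\label{ss:function}

Let $f\in L^1(\rho)$. Put $J=\int_0^{R_1}f(\eta_sL)\dd s$, and define $J^*$
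in the same way from $|f|$. Both are integrable, and
$\E(J)=\int f\dd\rho$. For $R_k\leq t<R_{k+1}$,
\[
\biggl|\int_0^tf(\eta_sL)\dd s-\sum_{j=0}^{k-1}J\circ\sigma^j\biggr|
\leq J^*\circ\sigma^k.
\]
By Birkhoff's theorem, a.s.~the sum is $k\,\E(J)+o(k)$ and the right side
is $o(k)$. So for a.e.~$L$ and every $x=\eta_uL$ with $u\geq0$,
\[
\int_0^tf(\eta_sx)\dd s=\bigl(\E(J)+o(1)\bigr)L(t+u)
\qquad\text{as }t\to\infty.
\]
By Corollary \ref{c:CE}, $L(t)/b(t)$ has log average $\cc$. So does
$L(t+u)/b(t)$, because $t\,b(t)\sim(t+u)\,b(t+u)$. This proves the theorem
for the cocycle $\int_0^tf(\eta_sx)\dd s$, with limit $\cc\int f\dd\rho$.

\subsection{General cocycles}

We reduce to the previous case by the usual smoothing. The function
$n(t)=\|\Phi(\cdot,t)\|_{L^1(\rho)}$ is finite, measurable, even and
subadditive. It is bounded on some set $A$ of positive Lebesgue measure,
hence on $A-A$, which is a neighborhood of $0$ by Steinhaus' theorem. By
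subadditivity it is bounded on every compact set. Therefore
$\Phi(x,\cdot)$ is locally integrable for a.e.~$x$, and
\[
f(x)=\Phi(x,1),\qquad w(x)=\int_0^1\Phi(x,s)\dd s
\]
both belong to $L^1(\rho)$. Integrating
$f(\eta_sx)=\Phi(x,s+1)-\Phi(x,s)$ over $[0,t]$ and using the cocycle
identity once more gives
\[
\Phi(x,t)=\int_0^tf(\eta_sx)\dd s+w(x)-w(\eta_tx).
\]
Since $\rho$ is invariant and $\int_1^\infty\dd t/(t\,b(t))<\infty$, the
function
\[
x\mapsto\int_1^\infty\frac{|w(x)-w(\eta_tx)|}{b(t)}\,\frac{\dd t}{t}
\]
is $\rho$--integrable, hence finite a.e. So the terms in $w$ contribute
nothing to the log average. By \S\ref{ss:function} the remaining term
contributes $\cc\int f\dd\rho=\cc\;\I(\Phi)$. \qed

\end{document}
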